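\documentclass[leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Conv}{\mathbf{Conv}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\mr}{\mathrm{map\mbox{-}rad}}

\begin{document}

\title{A short proof of Bergman's formula for the mapping radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G.\,M.\,Bergman showed that the supremum of the radii of the
nonexpansive images of a metric space $X$ in convex subsets of normed
spaces equals $\inf_u\sup_x u(x),$ where $u$ runs over the convex
combinations of the distance functions of $X.$
We prove this in two short paragraphs, which treat bounded and
unbounded $X$ together and use no auxiliary results.
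The extremal example is Bergman's; what is simplified is the argument
around it.

The same two paragraphs allow balls of varying radii, and targets with
no linear structure.
An appendix shows that the example cannot in general be replaced by a
smaller one.
\end{abstract}

\section{The definitions, and an example.}\label{S.def}

\begin{definition}\label{D.mr}
A function $f:X\to Y$ between nonempty metric spaces is
{\em nonexpansive} if $d(f(x),f(z))\leq d(x,z)$ for all $x,z\in X.$
As in \cite{B}, for such an $f,$ and for a class $\mathbf Y$ of metric
spaces, put
\begin{equation}\label{x.rad}
\rad_Y(f(X))=\inf_{y\in Y}\,\sup_{x\in X}\,d(y,f(x)),\qquad
\mr(X,\mathbf Y)=\sup_{Y,\,f}\ \rad_Y(f(X)),
\end{equation}
the last supremum being over all $Y\in\mathbf Y$ and all nonexpansive
$f:X\to Y.$
The value $+\infty$ is allowed.
We write $\Conv$ for the class of convex subsets of real normed spaces.
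\end{definition}

\begin{definition}\label{D.K}
For $z\in X,$ let $d_z\in\R^X$ be the function $x\mapsto d(x,z),$ and
let $K$ be the convex hull of these functions.
For any $g\in\R^X,$ put $\|g\|_\infty=\sup_x|g(x)|.$
The functions for which this is finite form the normed space
$\ell^\infty(X).$
\end{definition}

The classical example \cite[Lemma~2]{B} shows what $K$ has to do with
radii.
Let $X$ be a circle of length $4,$ metrized by arc length, let $p,q$ be
antipodal points of $X,$ and let $f$ map $X$ nonexpansively into a
normed space.
As $x$ varies, the distance from $f(p)$ to $f(x)$ is bounded by
$d_p(x),$ and the distance from $f(q)$ to $f(x)$ by $d_q(x).$
If we average the two points, we may average the two bounds; and
$(d_p+d_q)/2$ is the constant function $1.$
So $f(X)$ has radius $\leq 1.$

Bergman's theorem says that no bound valid for all convex targets is
better than those found by such averaging.

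\section{The formula.}\label{S.main}

\begin{theorem}[Bergman {\cite[Theorem~11]{B}}]\label{T.main}
For every nonempty metric space $X,$
\begin{equation}\label{x.main}
\mr(X,\Conv)\ =\ \inf_{u\in K}\ \sup_{x\in X}\ u(x).
\end{equation}
\end{theorem}

(In \cite{B} the members of $K$ are written
$x\mapsto\int d(x,z)\,d\mu(z),$ with $\mu$ a finitely supported
probability measure.
The measure with masses $c_i$ at points $z_i$ gives the function
$\sum c_i\,d_{z_i},$ so the two statements are the same.)

\begin{proof}
``$\leq$'': Let $f:X\to Y$ be nonexpansive, with $Y\in\Conv.$
Say that $y\in Y$ {\em obeys} $u\in\R^X$ if $d(y,f(x))\leq u(x)$ for
all $x.$
Then $f(z)$ obeys $d_z;$ and if $y,y'$ obey $u,u'$ respectively, then by
convexity of the norm, $ty+(1-t)y'$ obeys $tu+(1-t)u'$ for
$0\leq t\leq 1.$
So every $u\in K$ is obeyed by some point of $Y,$ whence
$\rad_Y(f(X))\leq\sup_x u(x).$

``$\geq$'': We take $K$ itself as the target.
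The triangle inequality gives $\|d_x-d_z\|_\infty\leq d(x,z).$
Hence, for any fixed $z,$ the translate $K-d_z$ lies in
$\ell^\infty(X);$ so $K,$ with the metric $\|u-v\|_\infty,$ is isometric
to a member of $\Conv,$ and $x\mapsto d_x$ maps $X$ nonexpansively into
it.
For $u\in K$ and $x\in X,$
\begin{equation}\label{x.eval}
\|u-d_x\|_\infty\ \geq\ u(x)-d_x(x)\ =\ u(x).
\end{equation}
Applying $\inf_u\sup_x$ to both ends, we see that the radius in $K$ of
the image of $X$ is at least the right-hand side of~(\ref{x.main}).
\end{proof}

For instance, let $D_m$ consist of $m$ points at mutual distance $1.$
Then $\sum c_z\,d_z$ takes the value $1-c_x$ at $x,$ so equal weights
are best, and $\mr(D_m,\Conv)=1-1/m.$

\section{Other radii, and other targets.}\label{S.other}

The first paragraph of the above proof combines only two points at a
time, and uses only one property of the combination.
That property was isolated by Takahashi~\cite{T}.

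\begin{definition}\label{D.Tak}
A metric space $Y$ is {\em Takahashi convex} if for all $y,y'\in Y$ and
$t\in[0,1]$ there exists $w\in Y$ such that
\begin{equation}\label{x.Tak}
d(w,p)\ \leq\ t\,d(y,p)+(1-t)\,d(y',p)\qquad\mbox{for all }p\in Y.
\end{equation}
\end{definition}

Members of $\Conv$ have this property.
So do Hadamard spaces and Busemann convex spaces, since in these the
distance to a fixed point is convex along geodesics.

\begin{corollary}[to proof of Theorem~\ref{T.main}]\label{C.balls}
For a nonempty metric space $X$ and a function $r:X\to\R,$ the following
conditions are equivalent:\\[4pt]
\textup{(i)} Some $u\in K$ satisfies $u\leq r$ pointwise.\\[4pt]
\textup{(ii)} For every nonexpansive map $f$ of $X$ into a Takahashi
convex space $Y,$ there exists $y\in Y$ with $d(y,f(x))\leq r(x)$ for
all $x\in X.$\\[4pt]
\textup{(iii)} The statement of \textup{(ii)} holds for all
$Y\in\Conv.$\\[4pt]
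Moreover, \textup{(\ref{x.main})} remains true when $\Conv$ is enlarged
to the class of all Takahashi convex spaces.
\end{corollary}

\begin{proof}
For (i)$\Rightarrow$(ii), repeat the first paragraph of the proof of the
theorem, with the $w$ of~(\ref{x.Tak}) in place of $ty+(1-t)y'.$
The implication (ii)$\Rightarrow$(iii) is trivial.
Applying (iii) to the map $x\mapsto d_x$ gives $u\in K$ with
$\|u-d_x\|_\infty\leq r(x)$ for all $x,$ and (\ref{x.eval}) then
gives~(i).

In the last assertion, ``$\leq$'' follows from (i)$\Rightarrow$(ii) with
$r=u,$ while ``$\geq$'' is preserved when the class is enlarged.
\end{proof}

\section{Related literature.}\label{S.lit}

The only earlier proof of Theorem~\ref{T.main} that I know is Bergman's.
The proof above is a simplification of his, and is not independent of
it: averaging to get ``$\leq$'', taking the convex hull of the distance
functions as target, and the evaluation~(\ref{x.eval}) are all in
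\cite{B}.
I have not found a proof resting on a different idea.

The differences are these.
Bergman places $K$ in the space of bounded continuous functions on $X,$
which requires $X$ to be bounded.
He therefore treats unbounded $X$ separately, by means of an earlier
comparison of mapping radii with the diameter \cite[Corollary~9]{B}.
Since only differences of members of $K$ need be bounded, that case
distinction and that corollary can both be dropped, and continuity plays
no role.
He also passes back and forth between measures, $n$-term combinations
and functions, where we work throughout with the one set $K.$
In particular, for ``$\leq$'' we only note that the functions obeyed by
some point form a convex set.
This is why Corollary~\ref{C.balls} needs no further argument.

The embedding by distance functions, and the device of subtracting one
of them to make the rest bounded, go back to Fr\'echet~\cite{F} and
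Kuratowski~\cite{K}.
Bergman himself suggests basepoints, for infinite products, in the
addenda~\cite{B2}.
Inequality~(\ref{x.eval}) is half of the identity
$\|u-d_x\|_\infty=u(x)$ familiar from the work of Isbell~\cite{I} and
Kat\v etov~\cite{Ka}.
For compact connected $X,$ the right-hand side of~(\ref{x.main}) is the
rendezvous number of Gross~\cite{G}; see~\cite{FR}.

In \cite[\S5]{B}, Bergman raises the question of whether the convex
combinations used in his proof have a good substitute outside vector
spaces, and reports J.\,Lott's suggestion of Hadamard and Busemann
convex spaces.
Nonexpansive barycenter maps provide one for all complete spaces with a
conical bicombing (see \cite[Theorem~2.6]{Ba} and the references there),
and these would also give ``$\leq$'' for such targets.
Corollary~\ref{C.balls} shows that for this purpose the routine
iteration of~(\ref{x.Tak}) is enough.

\section{Appendix: The target $K$ cannot be made smaller.}\label{S.app}

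One might hope to shorten the proof further by using a smaller target,
such as a line or a plane.
The next result, which is not used above, shows that for suitable $X$
every extremal example maps nonexpansively onto $K.$
Its hypotheses hold for $D_m$ $(m\geq 2).$
They say that the distance matrix is invertible and that its inverse has
positive row sums, so they also hold for all metrics on $m$ points
sufficiently close to that of $D_m.$

\begin{proposition}\label{P.min}
Let $X$ have $m$ points, $2\leq m<\infty.$
Suppose that the functions $d_z$ are linearly independent, and that some
convex combination $u_0=\sum a_z\,d_z$ with all $a_z>0$ is constant.
Let $f:X\to Y$ be nonexpansive, with $Y\in\Conv$ and
$\rad_Y(f(X))=\mr(X,\Conv).$

Then there is a nonexpansive affine bijection from the convex hull of
$f(X)$ to $K,$ taking each $f(z)$ to $d_z.$
In particular, $Y$ has dimension at least $m-1.$
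\end{proposition}

\begin{proof}
Let $\rho>0$ be the value of $u_0.$
By symmetry of the metric, $\sum_x a_x\,d_z(x)=u_0(z)=\rho$ for each
$z.$
So $K$ is an $(m{-}1)$-simplex in the hyperplane
\[
H\ =\ \{u\in\R^X\mid \textstyle\sum_x a_x\,u(x)=\rho\},
\]
and $u_0$ is interior to $K$ in $H.$
Every $u\in H$ has $\max u\geq\rho,$ so Theorem~\ref{T.main} gives
$\rad_Y(f(X))=\rho.$

Let $F$ be the affine map of $K$ onto the convex hull of $f(X)$ with
$F(d_z)=f(z).$
For each $x\in X,$ the function
\[
h_x(u)\ =\ \|F(u)-f(x)\|-u(x)
\]
is continuous and convex on $K.$
It is $\leq 0$ at the vertices $d_z,$ hence everywhere on $K.$

Suppose $h_x(u_0)<0.$
For $t>0,$ let $u\in H$ take the value $\rho-t$ at every $z\neq x,$ and
the value $\rho+t(1-a_x)/a_x$ at $x.$
When $t$ is small, $u$ lies in $K,$ and $\|F(u)-f(x)\|<\rho$ by
continuity.
For $z\neq x$ we also have $\|F(u)-f(z)\|\leq u(z)<\rho.$
As $X$ is finite, this contradicts $\rad_Y(f(X))=\rho.$

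So the convex function $h_x$ attains its maximum, $0,$ at an interior
point of $K,$ and therefore vanishes identically.
Thus for $u,v\in K$ and $x\in X,$
\[
|u(x)-v(x)|\ =\ \bigl|\,\|F(u)-f(x)\|-\|F(v)-f(x)\|\,\bigr|
\ \leq\ \|F(u)-F(v)\|.
\]
Hence $F$ is one-to-one, and its inverse is nonexpansive.
\end{proof}

\end{document}
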